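# Exact superpositions of clockwise and counterclockwise supercurrent states in the untruncated dynamics of a flux qubit coupled to a quantized field mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a flux qubit coupled to one cavity mode, keeping all photon numbers and the counter-rotating terms. At every coupling strength and for sufficiently small tunnelling, we prove that some finite-energy field state drives a definite supercurrent into a superposition of the two opposite supercurrents, with any prescribed weights and exactly zero residual entanglement. This holds in the symmetric potential and in a resonant asymmetric one. We also prove that no field state whose photon distribution is bounded by a multiple of a Poisson distribution can do so. For all nonzero couplings and tunnelling amplitudes, and any bias, a product state built from such a field is entangled at every nonzero time. This class contains the vacuum, Fock and coherent states and their finite superpositions.

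## I. Introduction

A superconducting loop can be placed in a superposition of two opposite persistent currents, $|R\rangle$ and $|L\rangle$. When a quantized field creates the superposition, any entanglement left between loop and field reduces its coherence. It is therefore natural to ask whether this entanglement can vanish exactly.

Migliore and Messina [1] found that it can, in a model of an rf-SQUID restricted to zero or one photon. For a discrete set of couplings, the state $|R\rangle|0\rangle$ evolves periodically and passes through a product of a field state with an equal superposition of $|R\rangle$ and $|L\rangle$. In the Jaynes–Cummings model, Gea-Banacloche found approximate disentanglement for strong coherent fields [2]. Goldberg and Steinberg constructed "transcoherent" superpositions of finitely many Fock states for which it is exact [3], and the construction has been extended to arbitrary rotation angles [4,5]. All these exact results rest on a truncation or on the rotating-wave approximation. Flux qubits now reach couplings at which neither is justified [6].

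The full Hamiltonian is the asymmetric quantum Rabi model. Much is known about its spectrum [7,8]. Its revivals are exact at zero tunnelling and have been described approximately at small tunnelling [9,10], and its time-averaged entangling power has been computed numerically [11]. To our knowledge, exact disentanglement at nonzero tunnelling has been neither established nor excluded.

In this paper we show that the full dynamics admits exact transformations

$$e^{-iHt}|R\rangle|f\rangle=\left(\sqrt{1-p}\,|R\rangle+e^{i\varphi}\sqrt p\,|L\rangle\right)|f'\rangle \tag{1}$$

at every coupling strength, provided the tunnelling is small. We then show, with no smallness assumption, that the vacuum, coherent states and finite superpositions of Fock states never disentangle from the qubit.

Section II describes the model. Section III derives the two results, and Section IV discusses their scope. Three technical steps are proved in the appendices.

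## II. The quantum circuit

### A. The coupled system

We use the circuit of Ref. [1], with the SQUID treated as a two-level system, and set $\hbar=\omega_F=1$, where $\omega_F$ is the mode frequency. In the flux basis, $\sigma_z=|R\rangle\langle R|-|L\rangle\langle L|$. Up to a constant and phase conventions, the Hamiltonian is

$$H=(a^\dagger+g\sigma_z)(a+g\sigma_z)+b\sigma_z+\kappa\sigma_x . \tag{2}$$

Here $g>0$ is the coupling, $2b=\epsilon$ is the asymmetry of the double well, and $2\kappa=\Delta>0$ is the tunnelling frequency. The resonance condition is $4(b^2+\kappa^2)=1$. The special couplings of Ref. [1] are $g=(n^2-1)^{-1/2}$ with $n\ge2$.

Let $H_0$ be $H$ at $\kappa=0$, let $N_\pm=(a^\dagger\pm g)(a\pm g)$, and let $D(\alpha)$ be the displacement operator. With $|n_\pm\rangle=D(\mp g)|n\rangle$, the eigenstates of $H_0$ are $|R\rangle|n_+\rangle$ and $|L\rangle|n_-\rangle$, with energies $n\pm b$. Since $H-H_0$ is bounded, $H$ has an orthonormal eigenbasis $\phi_n$ with energies $E_n\to\infty$.

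### B. Two properties of the propagator

The first property is that, for every real $t$,

$$e^{-iHt}-e^{-iH_0t}\quad\text{is compact.} \tag{3}$$

To see this, put $V(u)=e^{iH_0u}\sigma_xe^{-iH_0u}$. Its nonzero blocks are $e^{2ibu}D(-g)D(2ge^{iu})D(-g)$ and the adjoint. Let $K=\int_I e^{2ibu}D(2ge^{iu})\,du$, with $I$ a bounded interval.

The map $(u,u')\mapsto e^{iu}-e^{iu'}$ has nonzero Jacobian almost everywhere. Hence $K^\dagger K=\int F(\alpha)D(\alpha)\,d^2\alpha$ with $F\in L^1$. Such an operator is compact, because $F$ is an $L^1$ limit of functions in $L^1\cap L^2$, which give Hilbert–Schmidt operators. Thus $K$ and $\int_IV(u)\,du$ are compact. Compactness results of this kind are due to Mishra and Vemuri [12].

The operator $U(t)=e^{iH_0t}e^{-iHt}$ is norm continuous and obeys $U(t)-1=-i\kappa\int_0^tV(u)U(u)\,du$. Approximating $U(u)$ by step functions proves (3).

The second property controls the photon number. The identity $a^kH=(H+k)a^k+kg\sigma_za^{k-1}$ and Duhamel's formula give, for $t\geq 0$,

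$$\|a^k\psi(t)\|\le\|a^k\psi\|+kg\int_0^t\|a^{k-1}\psi(u)\|\,du .$$

By induction, and likewise for negative $t$,

$$\|a^ke^{-iHt}\psi\|\le\sum_{l=0}^k\binom kl(g|t|)^{k-l}\|a^l\psi\| . \tag{4}$$

## III. The system dynamics in the full Hilbert space

### A. Existence of exactly disentangled superpositions of supercurrent states

For an integer $m\ge0$, define the real overlaps

$$d_n=\langle(n+m)_-|n_+\rangle,\qquad d=\max_n|d_n| . \tag{5}$$

At $2b=m$, the average of $V(u)$ over one period is

$$\bar V=\sum_nd_n\left(|L\rangle\langle R|\otimes|(n+m)_-\rangle\langle n_+|+\text{h.c.}\right).$$

This operator is compact, so $d_n\to0$. Also $|d_0|=e^{-2g^2}(2g)^m/\sqrt{m!}$, so $d>0$. For $m=0$ one has $d_n=e^{-2g^2}L_n(4g^2)$, with $L_n$ the Laguerre polynomial.

**Result 1.** *Let $g>0$.*

*(a) Fix $m\ge0$ and $0<p<1$. There is $\delta>0$ such that, whenever $0<\kappa<\delta$ and $|2b-m|\le\delta\kappa$, Eq. (1) holds for some normalized $f,f'$, some $\varphi$ and some time $0<t<\pi/(2\kappa d)$.*

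*(b) Let $b=0$, and suppose that no $L_n(4g^2)$ with $n\ge1$ is an odd integer. For all small $\kappa$, Eq. (1) holds with $p=1$ at a time $t=\pi e^{2g^2}/(2\kappa)+O(1)$. The state $f$ is within $O(\kappa)$ of the coherent state $|0_+\rangle$.*

*(c) For any $b$ and $\kappa$, a solution of (1) with $p>0$ and $t>0$ has $t>\pi$, and all photon-number moments of $f$ and $f'$ are finite.*

Part (a) includes the symmetric potential ($m=0$). It also includes exact resonance in the asymmetric potential ($m=1$), since $2b=\sqrt{1-4\kappa^2}$ gives $|2b-1|\le4\kappa^2$.

The hypothesis of (b) holds whenever $4g^2$ is not an algebraic integer, because $(-1)^nn!L_n$ is monic with integer coefficients. It therefore holds at all the special couplings of Ref. [1].

**Proof of (a).** Let $A(t)=\langle R|e^{-iHt}|R\rangle$ and $B(t)=\langle L|e^{-iHt}|R\rangle$, and put

$$Z(t,\mu)=e^{i(N_++b)t}\,[A(t)-\mu B(t)] . \tag{6}$$

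If $Z(t,\mu)f=0$, then $|R\rangle|f\rangle$ evolves into $(\mu|R\rangle+|L\rangle)\otimes Bf$. We therefore need a nonzero kernel at some $\mu$ with $|\mu|=\mu_0\equiv\sqrt{(1-p)/p}$.

By (3), $Z-1$ is compact, so $Z$ has a nonzero kernel whenever it is not invertible. Moreover $Z$ is norm continuous. Its first term is a block of $U(t)$, and its second is a compact block of $U(t)$ multiplied on the left by a strongly continuous unitary.

We first find a time at which $Z$ is singular inside the disc $|\mu|<\mu_0$. Expanding one period about $\kappa=0$, $2b=m$ gives, in operator norm,

$$e^{-2\pi iH}=(-1)^me^{-2\pi i\kappa\bar V}+O(\kappa^2+|2b-m|).$$

For $t=2\pi l$, with $l$ a positive integer, it follows that

$$\left\|e^{-iHt}-(-1)^{ml}e^{-i\kappa t\bar V}\right\|\le C(\kappa^2+|2b-m|)\,t . \tag{7}$$

This is the displaced-oscillator approximation of Ref. [10], with an error bound.

Let $A_x$ and $B_x$ be the corresponding blocks of $e^{-ix\bar V}$. For $0\le x<x_*\equiv\pi/(2d)$, the block $A_x=\sum_n\cos(xd_n)|n_+\rangle\langle n_+|$ is invertible, and

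$$B_xA_x^{-1}=-i\sum_n\tan(xd_n)\,|(n+m)_-\rangle\langle n_+| \tag{8}$$

is compact. As $x\to x_*$, we have in norm

$$(x_*-x)B_xA_x^{-1}\longrightarrow-i\sum_{|d_n|=d}d_n^{-1}|(n+m)_-\rangle\langle n_+| .$$

Each term of this finite sum contributes $-i$ to the trace, so the limit has a nonzero eigenvalue. The spectral radius is norm continuous on compact operators [13]. We can thus fix $x<x_*$ at which (8) has spectral radius larger than $1/\mu_0$.

Let $t_1$ be the largest multiple of $2\pi$ not exceeding $x/\kappa$. For small $\delta$, Eq. (7) shows that $A(t_1)$ is invertible and that $B(t_1)A(t_1)^{-1}$ has spectral radius larger than $1/\mu_0$. Hence $Z(t_1,\mu)$ is singular for some $|\mu|<\mu_0$.

Now let $t_0\le t_1$ be the first time at which $Z(t,\mu)$ is singular somewhere in $|\mu|\le\mu_0$. It is positive, since $Z(0,\mu)=1$. Suppose that $Z(t_0,\mu)$ were invertible on the whole circle $|\mu|=\mu_0$. Then $\|Z(t,\mu)^{-1}\|$ would stay bounded on the circle as $t\uparrow t_0$, and by the maximum principle it would stay bounded on the disc. This would make $Z(t_0,\mu)$ invertible on the disc, a contradiction. So $Z(t_0,\mu)$ is singular at a point of the circle. ∎

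**Proof of (b).** Let $\Pi=(-1)^{a^\dagger a}$. At $b=0$, the states $|R\rangle f\pm|L\rangle\Pi f$ keep their form, with $f$ evolving under $U_\pm=e^{-i(N_+\pm\kappa\Pi)t}$. Hence $A=(U_++U_-)/2$. Thus $Af=0$ exactly when $f$ is an eigenvector of the unitary $W=U_+^\dagger U_-$ with eigenvalue $-1$.

We have $\langle n_+|\Pi|n_+\rangle=(-1)^nd_n$ and $\|W(t)-W(t')\|\le2\kappa|t-t'|$. Averaging over whole periods as in (7) therefore gives, for all $t\ge0$,

$$\Big\|W(t)-\sum_ne^{2i\kappa t(-1)^nd_n}|n_+\rangle\langle n_+|\Big\|\le C(\kappa+\kappa^2t). \tag{9}$$

At $\kappa t=\pi/(2d_0)$, the diagonal operator has eigenvalues $\exp[i\pi(-1)^nL_n(4g^2)]$. They tend to $1$ as $n\to\infty$, and by hypothesis they equal $-1$ only for $n=0$. That eigenvalue is simple and isolated.

For small $\kappa$, and $\kappa t$ in a fixed neighbourhood of $\pi/(2d_0)$, the operator $W(t)$ thus has exactly one eigenvalue near $-1$. It is continuous in $t$ and equals $e^{2i\kappa td_0}+O(\kappa)$, with eigenvector $|0_+\rangle+O(\kappa)$. Since it lies on the unit circle, it must pass through $-1$, and it does so at $\kappa t=\pi/(2d_0)+O(\kappa)$. ∎

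**Proof of (c).** A solution with $p>0$ is a vector in the kernel of some $Z(t,\mu)$. The evolution $e^{i(N_++b)t}e^{-iHt}$ is generated by

$$\kappa\sigma_x-|L\rangle\langle L|\,(2g\hat x_t-4g^2+2b),\qquad \hat x_t=(a+g)e^{-it}+\text{h.c.},$$

and $[\hat x_0,\hat x_t]=2i\sin t$. At $\kappa=0$, this evolution multiplies the wave function in the $\hat x_0$ representation by a phase and moves its $L$ component with velocity $-4g\sin t$.

For $0\le t\le\pi$ the velocity is never positive. Every term of the Dyson series in $\kappa$ therefore preserves each spectral subspace $\{\hat x_0\le x\}$. A compact operator that preserves such a continuous chain of subspaces has spectrum $\{0\}$ [14]. Applied to $Z-1$, this shows that $Z$ is invertible for $0\le t\le\pi$.

For the moments, let $\mathcal H_k$ be the domain of $(a^\dagger a+1)^{k/2}$. By (4), $Z-1$ is bounded on every $\mathcal H_k$. Its projection onto photon numbers above $n$ tends to zero in norm on $\mathcal H_0$ as $n\to\infty$, and hence on $\mathcal H_k$ by interpolation. So $Z-1$ is compact on $\mathcal H_k$, and $Z$ has index zero on both spaces.

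Passing from $\mathcal H_0$ to the dense subspace $\mathcal H_k$ cannot enlarge the kernel or shrink the cokernel. The two kernels thus coincide, and $f\in\mathcal H_k$ for every $k$. Equation (4) gives the same for $f'$. ∎

### B. Permanent entanglement for Poisson-bounded fields

Call a field state *Poisson-bounded* if, for some $C$ and $\lambda$,

$$|\langle n|f\rangle|^2\le C\lambda^n/n!\qquad\text{for all }n. \tag{10}$$

Fock states, coherent states, displaced Fock states and their finite superpositions all qualify. Condition (10) is equivalent to $\|a^kf\|$ growing at most geometrically in $k$. By (4), the evolution preserves this property.

**Result 2.** *Let $g>0$, $\kappa>0$ and $b$ be arbitrary. For every qubit state $\chi$ and every Poisson-bounded field state $f$, the state $e^{-iHt}|\chi\rangle|f\rangle$ is entangled at every real $t\ne0$.*

The proof attaches to each state a family of entire functions on which time evolution acts by translation. Factorization fixes their growth, and the constraints from two different times are incompatible.

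**Step 1: eigenfunctions at infinity.** We use the Bargmann representation $\psi_s(z)=\sum_n\langle s,n|\psi\rangle z^n/\sqrt{n!}$, with $s=+1$ for $R$ and $s=-1$ for $L$. Condition (10) says that $f(z)$ has exponential type. The eigenvalue equation reads

$$(z+sg)(\phi_s'+sg\phi_s)=(E-sb)\phi_s-\kappa\phi_{-s}. \tag{11}$$

For each integer $j$, set $s_j=(-1)^{j+1}$ and

$$I_j=\left(j\pi-\tfrac\pi2,\ j\pi+\tfrac\pi2\right),\qquad J_j=\left(j\pi-\tfrac{3\pi}2,\ j\pi+\tfrac{3\pi}2\right).$$

Appendix A shows that the limits

$$\alpha_j(\phi)=\lim_{z\to\infty,\ \arg z\in I_j}e^{s_jgz}z^{-E+s_jb}\phi_{s_j}(z) \tag{12}$$

exist in closed subsectors and satisfy

$$\alpha_{j+1}-\alpha_{j-1}=\gamma_j(E)\alpha_j,\qquad \gamma_{j+2}=e^{-4\pi is_jb}\gamma_j . \tag{13}$$

The $\gamma_j$ are the Stokes multipliers of (11), which appear in the monodromy analysis of Ref. [15]. We need two further facts, also proved in Appendix A:

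- Each $\gamma_j$ is entire, with $|\gamma_j(E)|\le Ce^{C\sqrt{|E|}}$.
- The product $\gamma_0\gamma_1$ is not constant.

**Step 2: time evolution as a translation.** For a state $\psi=\sum_nc_n\phi_n$, define

$$G_j(v)=\sum_nc_n\,\alpha_j(\phi_n)\,e^{E_nv}. \tag{14}$$

Replacing $\psi$ by $e^{-iHt}\psi$ replaces $G_j(v)$ by $G_j(v-it)$.

Appendix B shows that (14) converges locally uniformly on $\mathbb C$, and relates it to the wave function. Put $s=s_j$, $\xi=e^v$ and $F_\pm(\xi)=e^{sg\xi}\psi_\pm(\xi-sg)$. For large $|\xi|$, with $\operatorname{Im}v$ in a compact subset of $J_j$,

$$e^{g^2}\xi^{-sb}G_j(v)=F_s(\xi)+\frac{\kappa F_{-s}(\xi)}{2sg\xi}+O\!\left(\frac{M_s}{|\xi|}+\frac{M_{-s}}{|\xi|^2}\right). \tag{15}$$

Here $M_\pm$ is the maximum of $|F_\pm|$ on a disc of fixed radius $r$ about $\xi$.

We measure growth by the indicators

$$h_f(\theta)=\limsup_{y\to\infty}\frac{\log|f(ye^{i\theta})|}{y},\qquad h_G(\theta)=\limsup_{x\to\infty}e^{-x}\log|G(x+i\theta)| ,$$

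and write $h_j$ for $h_{G_j}$. We use the following standard facts [16]. For a function of exponential type in an angle, the indicator is continuous or identically $-\infty$, and the upper bound it gives is locally uniform in $\theta$. For an entire $f\not\equiv0$ of exponential type, $h_f$ is finite and

$$h_f(\theta+\eta)+h_f(\theta-\eta)\ge2h_f(\theta)\cos\eta,\qquad0<\eta\le\pi/2 . \tag{16}$$

If $P$ is entire of exponential type zero, Cauchy's estimates give $|P(\partial_v)G(v)|\le C_\eta\max_{|v'-v|\le\eta}|G(v')|$ for every $\eta>0$. So $P(\partial_v)$ commutes with locally uniform limits and never raises an indicator. In particular, (13) gives

$$G_{j+1}-G_{j-1}=\gamma_j(\partial_v)G_j . \tag{17}$$

**Step 3: growth for a product state.** Let $\psi=\chi\otimes f$ with $f$ Poisson-bounded. We claim that

$$h_j(\theta)=h_f(\theta)+s_jg\cos\theta,\qquad\theta\in J_j . \tag{18}$$

The right side is the indicator of $F(\xi)=e^{sg\xi}f(\xi-sg)$. Since $F_\pm=\chi_\pm F$, Eq. (15) becomes

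$$G_j(v)=c\,\xi^\nu\Big[F(\xi)+O\big(|\xi|^{-1}\max_{|\xi'-\xi|\le r}|F(\xi')|\big)\Big],\qquad c\ne0 .$$

Here $\nu=sb$ if $\chi_s\ne0$, and $\nu=sb-1$ otherwise. This gives $h_j\le h_F$.

Suppose that $h_j(\theta)<\beta<h_F(\theta)$. In a small sector about $\theta$ we would have, for large $|\xi|$,

$$|F(\xi)|\le e^{\beta|\xi|}+C|\xi|^{-1}\max_{|\xi'-\xi|\le r}|F(\xi')| .$$

Start on the ray $\arg\xi=\theta$ and iterate $\lfloor\eta|\xi|\rfloor$ times, with $\eta$ small enough to remain in the sector. This yields

$$|F(\xi)|\le C'e^{\beta|\xi|}+(2C/|\xi|)^{\lfloor\eta|\xi|\rfloor}e^{C'|\xi|}.$$

The last term decays faster than any exponential. So $h_F(\theta)\le\beta$, a contradiction, and (18) follows.

Every $\theta$ lies in $J_j\cap J_{j+1}$ for some $j$, and (17) generates all the other functions from $G_j$ and $G_{j+1}$. Each of them is thus of exponential type in $e^v$ on every right horizontal half-strip, and

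$$\max_jh_j(\theta)=h_f(\theta)+g|\cos\theta|\equiv\mathfrak h(\theta). \tag{19}$$

**Step 4: factorization at two times is impossible.** Assume $e^{-iHt}\psi=\chi'\otimes f'$. Then $f'$ is Poisson-bounded, so by exchanging the two states we may take $t>0$. Applying Step 3 to the final state gives

$$h_j(\theta)=h_{f'}(\theta+t)+s_jg\cos(\theta+t),\qquad\theta+t\in J_j, \tag{20}$$

and $\mathfrak h(\theta)=h_{f'}(\theta+t)+g|\cos(\theta+t)|$.

First let $t<2\pi$. The interval $J_0\cap J_1$ has length $2\pi$, so both (18) and (20) compute $h_1-h_0$ on some open interval. They give $\cos\theta=\cos(\theta+t)$ there, which is impossible.

Now let $t\ge2\pi$, and put $\rho=\max\mathfrak h$. Equation (16) gives $h_f(0)+h_f(\pi)\ge0$, so $\rho\ge g>0$. At a zero of $\cos\theta$ it also gives, for small $\eta$,

$$\mathfrak h(\theta+\eta)+\mathfrak h(\theta-\eta)\ge2\mathfrak h(\theta)\cos\eta+2g\sin\eta>2\mathfrak h(\theta).$$

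So the maximum is never attained where $\cos\theta=0$. The same argument with $f'$ excludes $\cos(\theta+t)=0$.

Choose a boundary point $\theta_*$ of the closed, nonempty, proper set $\{\mathfrak h=\rho\}$. There are integers $j<k$ with $\theta_*\in I_j$ and $\theta_*+t\in I_k$. Since $s_j\cos\theta<0$ on $I_j$, Eqs. (18) and (20) give

$$h_j(\theta_*)<\rho,\qquad h_{j+1}(\theta_*)=\rho,\qquad h_k(\theta_*)<\rho . \tag{21}$$

Iterating (17) gives $G_k=P(\partial_v)G_{j+1}+Q(\partial_v)G_j$, with $P$ and $Q$ of exponential type zero. The function $P$ is the sum of $\gamma_{j+1}\cdots\gamma_{k-1}$ and of all products obtained from it by deleting disjoint adjacent pairs. By (13), it is a nonzero polynomial in $\gamma_0\gamma_1$, possibly multiplied by $\gamma_{j+1}$. Since $\gamma_0\gamma_1$ is not constant, $P\not\equiv0$.

By (21), the indicator of $P(\partial_v)G_{j+1}$ at $\theta_*$ is less than $\rho$. On the other hand, $h_{j+1}\le\rho$ everywhere, with equality at $\theta_*$ and strict inequality at points arbitrarily close to $\theta_*$. Appendix C shows that a nonzero operator $P(\partial_v)$ cannot lower the indicator at such a point. This contradiction proves Result 2. ∎

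## IV. Discussion and concluding remarks

The generation of a pure superposition of opposite supercurrents, found in Ref. [1] with four states and at special couplings, occurs in the untruncated model at every coupling strength and with any weights. The phase $\varphi$ can be adjusted afterwards. Switching off the tunnelling for one cavity period gives the evolution $e^{-2\pi ib\sigma_z}$, which acts on the qubit alone.

The initial field, however, must be chosen differently. By Result 2, the exact periodicity and disentanglement of Ref. [1] are lost when the higher photon numbers are restored, and no retuning of the static parameters recovers them. The finite Fock superpositions of Refs. [3,4] likewise cease to be exact once the counter-rotating terms are kept. A thermal field also leaves the qubit mixed at every $t\neq0$, since its vacuum component already does. The states of Result 1 have finite photon-number moments of all orders, yet they violate every Poisson bound.

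These results have limits:

- Parts (a) and (b) of Result 1 are existence statements for small tunnelling. We have not evaluated the threshold or given a method for preparing $f$.
- They do not cover the point $b=0$, $\kappa=1/2$, which is symmetric and resonant at once. Whether a field state outside the class (10) disentangles there remains open.
- Result 2 gives no lower bound on the entanglement. It is compatible with the accurate approximate disentanglement expected at weak coupling.
- Decoherence and the higher SQUID levels are not included.

## Appendix A

We prove the statements of Step 1, working on the Riemann surface of $\log z$ over $|z|>g$.

**Stokes relations.** System (11) has the form $\phi'=[-g\sigma_z+(E-b\sigma_z-\kappa\sigma_x)/z+O(z^{-2})]\phi$. By the classical theory of a rank-one irregular singularity with distinct leading eigenvalues [17], for each $j$ there is a unique solution with

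$$Y_j(z)=e^{s_jgz}z^{E+s_jb}\,[\mathbf e_{-s_j}+O(1/z)]$$

in closed subsectors of $\arg z\in J_j$. Here $\mathbf e_\pm$ are the basis spinors. The solution $Y_j$ decays in $I_j$.

It follows that the limits (12) exist, with $\alpha_j(Y_j)=0$ and $\alpha_j(Y_{j\pm1})=1$. In particular, $\alpha_j$ and $\alpha_{j+1}$ are independent. The functional $\alpha_{j+1}-\alpha_{j-1}$ vanishes on $Y_j$, so it is a multiple $\gamma_j\alpha_j$. Equivalently,

$$Y_{j-1}-Y_{j+1}=\gamma_jY_j . \tag{A1}$$

Uniqueness gives $Y_{j+2}(ze^{2\pi i})=e^{2\pi i(E+s_jb)}Y_j(z)$. Inserting this in (A1) gives the second relation in (13).

**Growth in $E$.** The function $y=z^{-E}\phi$ solves the $E=0$ system with the additional term $-sgE\,y_s/[z(z+sg)]$ in $y_s'$. On the ray $\arg z=j\pi$, put $\omega(\varrho)=e^{-g\varrho}\varrho^{s_jb}$, where $\varrho=|z|$. The $E=0$ propagator from $\varrho'$ inward to $\varrho\ge2g$ has norm at most $C\omega(\varrho)/\omega(\varrho')$.

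The additional term is $O(|E|/\varrho^2)$. Volterra iteration from infinity therefore shows that $Y_j$ is entire in $E$ and that, on this ray,

$$|z^{-E}Y_j|\le C\omega(\varrho)\,e^{C|E|/\varrho}.$$

Take $\varrho=2g+\sqrt{|E|}$. On this circle the coefficients of the system for $y$ are bounded uniformly in $E$. Gronwall's inequality along arcs of length $\pi\varrho$ gives $|z^{-E}Y_{j\pm1}|\le Ce^{C\varrho}$ at $z=\varrho e^{ij\pi}$. By Liouville's formula,

$$z^{-2E}\det(Y_j,Y_{j+1})=\pm\left(1-\frac{g^2}{z^2}\right)^E\left(\frac{z-g}{z+g}\right)^b ,$$

which is bounded away from zero at that point. Hence $\gamma_j=\det(Y_{j-1},Y_{j+1})/\det(Y_j,Y_{j+1})$ is entire and bounded by $Ce^{C\sqrt{|E|}}$.

**No $\gamma_j$ vanishes identically.** Take $j$ odd. The even case follows from $z\to-z$, $s\to-s$, $b\to-b$.

If $\gamma_j(E)=0$, then $Y_{j-1}=Y_{j+1}$. With $x=E-b$, the function $e^{gz}(z+g)^{-x}Y_{j+1}$ is then single-valued and bounded near infinity. So there is a convergent expansion

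$$Y_{j+1}=e^{-gz}\sum_{l\ge0}(p_l\mathbf e_++q_l\mathbf e_-)(z+g)^{x-l},\qquad p_0=1,\quad q_0=0 .$$

Substitution in (11) gives $\kappa q_l=lp_l$ and $q_1=\kappa/(2g)\ne0$. The numbers $r_l=(-1)^{l-1}q_l/q_1$ obey $r_0=0$, $r_1=1$ and

$$r_{l+1}=\beta_lr_l+(l-1-x)r_{l-1},\qquad\beta_l=\frac{l+2b-4g^2-\kappa^2/l}{2g}.$$

By induction on $k$, as $x\to-\infty$,

$$r_{2k+1}=|x|^k[1+o(1)],\qquad r_{2k}=|x|^{k-1}[\beta_1+\beta_3+\dots+\beta_{2k-1}+o(1)] .$$

Fix $k$ so that this sum is positive and $\beta_l>0$ for $l\ge2k$. For sufficiently negative $x$, both $r_{2k}$ and $r_{2k+1}$ are positive. Then $r_{l+1}\ge\beta_lr_l>0$ for all $l>2k$, so the coefficients grow factorially and the series diverges. Hence $\gamma_j(E)\ne0$ for all sufficiently negative $E$.

**The product is not constant.** An eigenfunction is single-valued, so it satisfies $\alpha_{j+2}=e^{-2\pi i(E-s_jb)}\alpha_j$. Equation (13) becomes

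$$(1-e^{2\pi i(E-b)})\alpha_1=\gamma_0\alpha_0,\qquad(e^{-2\pi i(E+b)}-1)\alpha_0=\gamma_1\alpha_1 .$$

Since $(\alpha_0,\alpha_1)\ne(0,0)$, we obtain

$$\gamma_0(E_n)\gamma_1(E_n)=2e^{-2\pi ib}(\cos2\pi E_n-\cos2\pi b).$$

By (3), $\cos2\pi H-\cos2\pi b$ is compact, so the right side tends to zero. As $\gamma_0\gamma_1\not\equiv0$, it cannot be constant.

## Appendix B

We prove (15) for $s_j=+1$. The other case follows by exchanging the components and replacing $(g,b)$ by $(-g,-b)$.

First let $\psi$ be a finite sum of eigenfunctions, and put $\Phi(z,w)=\sum_nc_nw^{-E_n}\phi_n(z)$. By (11), along a characteristic $z+sg=cw$ with $c$ constant,

$$\frac d{dw}\left[e^{sgcw}w^{sb}\Phi_s\right]=-\frac\kappa w\,e^{sgcw}w^{sb}\Phi_{-s}.$$

Define $X_\pm(\xi,w)=e^{g\xi w}w^b\Phi_\pm(\xi w-g,w)$, so that $X_\pm(\xi,1)=F_\pm(\xi)$. Integrating along the two characteristics gives

$$X_+(\xi,w)=F_+(\xi)-\kappa\int_1^wX_-(\xi,w')\frac{dw'}{w'}, \tag{B1}$$

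$$X_-(\xi,w)=K(w,1)F_-(c+2g)-\kappa\int_1^wK(w,w')X_+\!\left(c+\tfrac{2g}{w'},w'\right)\frac{dw'}{w'}, \tag{B2}$$

where $c=\xi-2g/w$ and $K(w,w')=(w/w')^{2b}e^{2gc(w-w')}$.

Fix $\xi_0=e^v$ with $\operatorname{Im}v\in J_j$. Choose $|\vartheta|<\pi$ with $\operatorname{Im}v+\vartheta\in I_j$, and integrate along $w=1+ue^{i\vartheta}$, $u\ge0$. Then $|w|\ge c_0(1+u)$ and $\operatorname{Re}(\xi_0e^{i\vartheta})\le-c_0|\xi_0|$ for some $c_0>0$. All constants below are locally uniform in $\operatorname{Im}v$.

Equations (B1) and (B2) close on the region

$$|\xi-\xi_0|\le r(u)\equiv1+2g\int_u^\infty|w(u')|^{-2}du' .$$

Take $r=r(0)$ in the definition of $M_\pm$. For large $|\xi_0|$ we have $|K(w,w')|\le e^{-c_1|\xi_0|(u-u')}$ in this region, for $u'\le u$ and some $c_1>0$.

Let $M$ be the maximum of $|X_+|$ on the part $u\le u_{\max}$ of the region. Equation (B2) gives

$$|X_-|\le M_-e^{-c_1|\xi_0|u}+\frac{CM}{|\xi_0|(1+u)} .$$

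Then (B1) gives $M\le M_++C(M_-+M)/|\xi_0|$. Hence $M\le2M_++2CM_-/|\xi_0|$ for large $|\xi_0|$, independently of $u_{\max}$.

Now insert (B2) into (B1) at $\xi=\xi_0$ and let $u\to\infty$. The double integral is $O(M/|\xi_0|)$. In the single integral, Cauchy's estimate for $F_-'$ gives

$$\frac{K(w,1)}wF_-\!\left(\xi_0+2g-\tfrac{2g}w\right)=e^{2g\xi_0(w-1)}\left[F_-(\xi_0)+O(M_-ue^{Cu})\right].$$

The integral of this expression is $-F_-(\xi_0)/(2g\xi_0)+O(M_-/|\xi_0|^2)$. Finally, (12) gives $X_+(\xi_0,w)\to e^{g^2}\xi_0^{-b}G_j(v)$. This proves (15) for finite sums.

Since $|\psi_\pm(z)|\le e^{|z|^2/2}\|\psi\|$, we obtain $|G_j(v)|\le C_v\|\psi\|$ for all finite sums. Therefore $\sum_n|\alpha_j(\phi_n)|^2e^{2E_nx}$ is finite for all large $x$, and hence for all real $x$. The series (14) thus converges locally uniformly for every state, and (15) extends by continuity.

## Appendix C

*Let $G$ be entire and of exponential type in $e^v$ on every right horizontal half-strip, with $h_G\le\rho$ and $\rho>0$. Suppose that $h_G(\theta_*)=\rho$, and that $h_G<\rho$ at points arbitrarily close to $\theta_*$. If $P\not\equiv0$ is entire of exponential type zero, then $P(\partial_v)G$ has indicator $\rho$ at $\theta_*$.*

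We use two classical theorems on such operators [18,19]:

1. $P(\partial_v)$ maps the functions holomorphic in a disc onto themselves.
2. A holomorphic solution of $P(\partial_v)u=0$ on a domain extends holomorphically to the convex hull of that domain.

Put $v_0=-\log\rho$ and

$$\hat G(v)=\int_1^\infty e^{-y}G(v+\log y)\,dy .$$

This function is holomorphic for $\operatorname{Re}v<v_0$, and the transform commutes with $P(\partial_v)$. Following Pólya's relation between growth and singularities [16], we first show that $\hat G$ is regular at $v_0+i\theta$ exactly when $h_G(\theta)<\rho$.

If $h_G(\theta)<\rho$, the integral converges near that point. For the converse, translate so that $\theta=0$, and let $\Lambda(q)=\int_1^\infty e^{-q\xi}G(\log\xi)\,d\xi$. The difference $\hat G(v)-e^{-v}\Lambda(e^{-v})$ is entire, so $\Lambda$ is regular at $q=\rho$.

Rotating the integration path about $\xi=1$ continues $\Lambda$ to the half-planes $\operatorname{Re}(qe^{i\beta})>\rho$ with $|\beta|\le\pi/4$. It also gives $\Lambda(q)=O(|e^{-q}/q|)$ for large $q$ with $|\arg q|\le5\pi/8$. These half-planes cover the rest of the line $\operatorname{Re}q=\rho$. The Laplace inversion contour can therefore be moved into $\operatorname{Re}q\le\rho-\eta$ for some $\eta>0$, with its ends running in the directions $\pm5\pi/8$. This gives $h_G(0)\le\rho-\eta$.

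Suppose now that $P(\partial_v)G$ had indicator less than $\rho$ at $\theta_*$. Then $P(\partial_v)\hat G$ would continue to a disc $\mathcal D$ centred at $v_*=v_0+i\theta_*$. By the first theorem, this continuation equals $P(\partial_v)u$ for some $u$ holomorphic in $\mathcal D$.

The function $\hat G-u$ solves the homogeneous equation on the left half of $\mathcal D$, together with a small disc about a nearby point $v_0+i\theta$ where $h_G(\theta)<\rho$. The convex hull of this domain contains $v_*$ in its interior. By the second theorem, $\hat G$ is regular at $v_*$. Hence $h_G(\theta_*)<\rho$, a contradiction. ∎
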